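\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\E{{\mathbb E}}
\newcommand\X{{\mathcal X}}
\newcommand\cS{{\mathcal S}}
\newcommand\cE{{\mathcal E}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\cG{{\mathcal G}}
\newcommand\cV{{\mathcal V}}
\newcommand\cL{{\mathcal L}}
\newcommand\tO{\widetilde O}

\title{Higher order asymptotics in the optimal matching problem\\ for the Jacobi model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu^n$ be the empirical measure of $n$ independent points whose law $\mu$ is a product of
Jacobi measures, and let $W_2$ be the quadratic Kantorovich distance for the intrinsic metric.
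For two factors with arbitrary positive parameters, we prove that
$$
n\E\left[W_2^2(\mu^n,\mu)\right]=\frac\pi4\log n+c(\mu)+O(n^{-\varepsilon}),
$$
where $c(\mu)$ is explicit up to one universal constant. For two arcsine laws, that is, for the
uniform measure on a square, Y.~Xu recently obtained this expansion with an error
$O(n^{-1/180}\log n)$. We reduce the error to $n^{-1/2}$, up to logarithms. For three arcsine laws,
$$
\E\left[W_2^2(\mu^n,\mu)\right]=\frac{a_3}{n^{2/3}}+\frac\pi4\,\frac{\log n}{n}+\frac{b_3}{n}
+O\big(n^{-7/6}\log^Cn\big).
$$
On the three-dimensional flat torus we compute the second term, which confirms the semi-discrete
form of a prediction of Caracciolo, Lucibello, Parisi and Sicuro. The proofs compare $W_2^2$ with
screened transport costs, which depend almost locally on the sample.
\end{abstract}

\section{Introduction and main results}\label{S1}

The optimal matching problem asks how much it costs to transport a random sample to its law.
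For two finite measures $\nu,\sigma$ of equal mass on a compact metric space $(M,\rho)$, set
$$
W_2^2(\nu,\sigma)=\inf\int_{M\times M}\rho^2(x,y)\,d\pi(x,y),
$$
where $\pi$ runs over the couplings of $\nu$ and $\sigma$. Let $X_1,\dots,X_n$ be independent with
law $\mu$, and let $\mu^n=\frac1n\sum_{i=1}^n\delta_{X_i}$. We are interested in the asymptotic
expansion of $\E[W_2^2(\mu^n,\mu)]$.

Below, $c$ and $C$ are positive constants which depend only on the model and may change from line
to line. We write $\tO(B)$ for a quantity bounded by $C(\log n)^CB$, or by $C(\log L)^CB$ when the
large parameter is a length $L$.

For the uniform measure on the unit square, the order $\frac{\log n}n$ goes back to Ajtai, Koml\'os
and Tusn\'ady \cite{AKT84}. Ambrosio, Stra and Trevisan \cite{AST19} identified the coefficient
$\frac1{4\pi}$, following the PDE ansatz of Caracciolo, Lucibello, Parisi and Sicuro \cite{CLPS14}.
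The result was extended in \cite{AGT22} to H\"older densities bounded from below. The remainder in
$n\E[W_2^2(\mu^n,\mu)]$ was bounded by $\sqrt{\log n\log\log n}$ in \cite{AG19}, and by $\log\log n$
on the torus in \cite{GHO23}. Very recently, Xu \cite{X26} proved that this remainder converges, as
predicted in \cite{CLPS14,B20}. His theorem covers smooth and strictly positive densities, in both the
present and the bipartite problem, with an error $O(n^{-1/180}\log n)$. On a cube of dimension
$k\ge3$, Goldman and Trevisan \cite{GT21} proved that $n^{2/k}\E[W_2^2(\mu^n,\mu)]$ has a positive limit.

The Jacobi measure with parameters $\alpha,\beta>0$ is the probability measure on $[-1,1]$
proportional to $(1-x)^{\alpha-1}(1+x)^{\beta-1}dx$. Its dimension is $d=\alpha+\beta$, and
$\alpha=\beta=\frac12$ gives the arcsine law. The interval carries the intrinsic distance
$|\arccos x-\arccos y|$, and products carry the product distance. For parameters at least $\frac12$,
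Zhu \cite{Z19} found the limit of $n\E[W_2^2(\mu^n,\mu)]$ for one factor, the order $\frac{\log n}n$
for two factors, and the order $n^{-2/k}$ for $k\ge3$ factors. For two factors he obtained the
coefficient, $\frac\pi4$, only when both are arcsine laws. This is also the only product which
satisfies the above hypotheses of \cite{AGT22,X26}. In every other case, the density in intrinsic
coordinates vanishes or blows up on the boundary.

Our first result covers all parameters. For a product $\mu$ of two Jacobi measures with dimensions
$d_1,d_2$, let $0=\lambda_0<\lambda_1\le\cdots$ be the numbers $l_1(l_1+d_1-1)+l_2(l_2+d_2-1)$, for
integers $l_1,l_2\ge0$. Set
$$
Z(\mu)=\lim_{\Lambda\to\infty}\Big(\sum_{0<\lambda_j\le\Lambda}\frac1{\lambda_j}-\frac\pi4\log\Lambda\Big),
$$
and let $\mathrm B$ denote the beta function.

\begin{theorem}\label{t1}
There is a universal constant $\kappa\in\R$ with the following property. If $\mu$ is the product of
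two Jacobi measures with parameters $\alpha_i,\beta_i>0$, $i=1,2$, then for some
$\varepsilon=\varepsilon(\mu)>0$,
$$
n\E\left[W_2^2(\mu^n,\mu)\right]=\frac\pi4\log n+\kappa+Z(\mu)
+\frac\pi4\sum_{i=1}^2\log\frac{\pi}{4^{d_i-1}\mathrm B(\alpha_i,\beta_i)}+O(n^{-\varepsilon}).
$$
\end{theorem}

Thus the constant term keeps the form found in \cite{X26} for nondegenerate densities.
In the arcsine case, we replace the exponent $\frac1{180}$ of \cite{X26} by $\frac12$.

\begin{theorem}\label{t2}
If $\mu$ is the product of two arcsine laws, then
$$
n\E\left[W_2^2(\mu^n,\mu)\right]=\frac\pi4\log n+\kappa+Z(\mu)+\tO(n^{-1/2}).
$$
\end{theorem}

A fraction of order $n^{-1/2}$ of the points lies within one typical spacing of the boundary. We
therefore expect the exponent $\frac12$ to be optimal, but we do not prove this. In higher dimension
the error is smaller than the boundary order, and further terms appear.

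\begin{theorem}\label{t3}
If $\mu$ is the product of $k\ge3$ arcsine laws, there exist $a_k>0$ and $b_k\in\R$ such that
$$
\E\left[W_2^2(\mu^n,\mu)\right]=
\begin{cases}
\dfrac{a_3}{n^{2/3}}+\dfrac\pi4\,\dfrac{\log n}n+\dfrac{b_3}n+\tO(n^{-7/6}),&k=3,\\[3mm]
\dfrac{a_k}{n^{2/k}}+\dfrac{b_k}{n^{3/k}}+\tO(n^{-4/k}),&k\ge4.
\end{cases}
$$
\end{theorem}

The proof also applies with periodic boundary conditions. Let
$$
\zeta=\int_0^\infty\Big(\sum_{l\in\Z^3\setminus\{0\}}e^{-4\pi^2|l|^2t}-(4\pi t)^{-3/2}\Big)dt,
$$
which is the value at $s=1$ of the analytic continuation of $\sum_{l\ne0}(4\pi^2|l|^2)^{-s}$.

\begin{theorem}\label{t4}
Let $\mu$ be the uniform measure on $\R^k/\Z^k$. If $k=2$, then
$n\E[W_2^2(\mu^n,\mu)]=\frac1{4\pi}\log n+\kappa'+\tO(n^{-1/2})$ for some $\kappa'\in\R$. If $k=3$, then
$$
\E\left[W_2^2(\mu^n,\mu)\right]=\frac{a_3}{\pi^2n^{2/3}}+\frac\zeta n+\tO(n^{-7/6}).
$$
\end{theorem}

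The last formula is the one-sample version of the correction predicted in \cite{CLPS14} for the
bipartite problem. We do not treat the bipartite problem, and we do not evaluate $\kappa$, $a_k$ or $b_k$.

\medskip

The method is to replace one marginal constraint by a penalty. In the linearized problem, this turns
$-\Delta$ into $m-\Delta$ and screens interactions beyond the distance $m^{-1/2}$. The screened cost is
almost local, and it differs from $W_2^2$ by a spectral sum, up to a small error. For
Theorems~\ref{t2}--\ref{t4} we use a quadratic penalty. A maximum principle then gives exponential
locality, which allows an almost macroscopic screening length. For Theorem~\ref{t1} we use a Hellinger
penalty, which can be localized without any regularity of the measures.

Several ideas come from earlier work. The scheme of trading $W_2^2$ for a more local cost plus a
spectral term, and then subdividing, appears in \cite{X26}, where the local cost is that of heat
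smoothing. Lemma~\ref{l:source} is a version of the source-change estimate of \cite{X26} and of the
quasi-orthogonality property of \cite{GHO23}. Massive terms are a standard device in stochastic
homogenization \cite{GO11}, and transport with penalized marginals is studied in \cite{LMS18}. Without
screening, displacement bounds in the spirit of Proposition~\ref{p:disp} are due to Goldman, Huesmann
and Otto \cite{GHO21}. None of these results is used in the proofs. Apart from classical facts, we
rely on Peyre's inequality \eqref{peyre} and on the minimax matching theorem stated in Section~\ref{S3}.

Section~\ref{S2} collects the properties of the Jacobi model. Sections~\ref{S3} and \ref{S4} deal with
the quadratic penalty, and Section~\ref{S5} with the Hellinger penalty. Theorems~\ref{t2}--\ref{t4}
are proved in Section~\ref{S6}, which depends only on Sections~\ref{S3} and \ref{S4}.
Theorem~\ref{t1} is proved in Section~\ref{S7}.

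\section{Jacobi model and transport inequalities}\label{S2}

We apply $\arccos$ to each coordinate. A product of $k$ arcsine laws becomes the uniform measure on
$[0,\pi]^k$, with the Euclidean distance. The measure of Theorem~\ref{t1} becomes $d\mu=w\,dx$ on
$E=[0,\pi]^2$, where
$$
w(x)=w_1(x_1)w_2(x_2),\qquad
w_i(\theta)=\frac{\sin^{2\alpha_i-1}(\theta/2)\cos^{2\beta_i-1}(\theta/2)}{\mathrm B(\alpha_i,\beta_i)}.
$$
The Jacobi operator is $\cL f=w^{-1}\mathrm{div}(w\nabla f)$. Products of Jacobi polynomials in
$\cos x_1$ and $\cos x_2$ form an orthonormal basis $(J_j)$ of $L^2(\mu)$, with $-\cL J_j=\lambda_jJ_j$.
Write $f_j=\int fJ_j\,d\mu$. For $f\in C^1(E)$ we have $\int\nabla f\cdot\nabla J_j\,d\mu=\lambda_jf_j$,
so Bessel's inequality gives
\begin{equation}\label{bessel}
\sum_j\lambda_jf_j^2\le\int|\nabla f|^2d\mu .
\end{equation}
Let $\cV_R$ be the span of the $J_j$ with $0<\lambda_j\le R^2$. Squares always have sides parallel to the
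axes, $\mu_Q$ is $\mu$ conditioned on $Q$, and $\cG_K$ is the partition of $E$ into $K^2$ equal squares.
There is $D\ge2$ such that the following hold for every square $Q\subset E$ of side $a$ and every $R\ge1$.

\medskip
(VG) Volume growth: $\mu(Q)\ge ca^D$.

(PI) Poincar\'e inequality: $\mathrm{Var}_{\mu_Q}(f)\le Ca^2\int|\nabla f|^2d\mu_Q$.

(BI) Bernstein inequality: $\|h\|_{C^2}\le CR^{D+1}\|h\|_{L^2(\mu)}$ for $h\in\cV_R$.

(WL) Weyl law: $\#\{j:\lambda_j\le R^2\}=\frac\pi4R^2+O(R)$.
\medskip

Indeed, (VG) holds with $D=\sum_i\max(1,2\alpha_i,2\beta_i)$. By tensorization, it suffices to prove
(PI) on an interval $I$ of length $a$. If $F$ is the conditional distribution function, the
Cauchy--Schwarz inequality gives $\mathrm{Var}(f)\le a\int_If'^2F(1-F)\,dz$. We conclude with the bound
$\int_{(z-a)_+}^zw_i\le Caw_i(z)$ for $z\le\frac\pi2$ and its mirror image for $z\ge\frac\pi2$.
Next, $h\in\cV_R$ is a trigonometric polynomial of degree at most $CR$, even in each variable, so each
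derivative costs a factor $CR$ in the uniform norm. In particular $|h|\ge\frac12\|h\|_\infty$ on a
square of side $c/R$. Hence $\|h\|_\infty\le CR^{D/2}\|h\|_2$, and (BI) follows. Finally, (WL) is a
count of lattice points, since the eigenvalue with index $l=(l_1,l_2)$ has square root $|l|+O(1)$.

By (WL) and summation by parts, $Z(\mu)$ exists and
$\sum_{0<\lambda_j\le\Lambda}\lambda_j^{-1}=\frac\pi4\log\Lambda+Z(\mu)+O(\Lambda^{-1/2})$ for all $\Lambda>0$.
Integrate this against $\ell^2(1+\ell^2\Lambda)^{-2}d\Lambda$, and use $\int_0^\infty(1+t)^{-2}\log t\,dt=0$
and $\sum_{\lambda_j>R^2}\lambda_j^{-2}\le CR^{-2}$. For $0<\ell\le1$ and $R\ge\ell^{-2}$ we obtain
\begin{equation}\label{trace}
\sum_{0<\lambda_j\le R^2}\frac1{\lambda_j(1+\ell^2\lambda_j)}=\frac\pi4\log\frac1{\ell^2}+Z(\mu)+O(\ell).
\end{equation}

Peyre's inequality \cite{P18} states that, for probability measures $\sigma,\sigma'$ on a square,
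\begin{equation}\label{peyre}
W_2(\sigma,\sigma')\le2\sup\Big\{\int f\,d(\sigma'-\sigma)\ ;\ f\in C^1,\ \int|\nabla f|^2d\sigma\le1\Big\}.
\end{equation}
The Hellinger distance between finite measures is given by
$H^2(\sigma,\omega)=\int(\sqrt{d\sigma}-\sqrt{d\omega})^2$. It does not increase under push-forward.
Both $H^2$ and $W_2^2$ are subadditive and homogeneous of degree one in the pair of measures. The next
lemma is a variant of the transportation-variance inequalities of \cite{L20}.

\begin{lemma}[Transport and Hellinger distances]\label{l:TH}
If $\sigma$ is a finite measure on a square $Q\subset E$ of side $a$, then for every $t\ge0$,
$$
W_2(\sigma,\sigma(Q)\mu_Q)\le CaH(\sigma,t\mu_Q).
$$
\end{lemma}

\begin{proof}
Since $H(\sigma(Q)\mu_Q,t\mu_Q)=|\sqrt{\sigma(Q)}-\sqrt t|\le H(\sigma,t\mu_Q)$, we may assume that
$t=\sigma(Q)$, and then that $t=1$. Put $H=H(\sigma,\mu_Q)$. Let $v$ be the density of the absolutely
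continuous part of $\sigma$ with respect to $\mu_Q$, and let $v'=\min(v,4)$. The measure
$\sigma-v'\mu_Q$ has mass $\eta\le4H^2$, and $\int(v'-1)^2d\mu_Q\le9H^2$. The claim is trivial if
$\eta\ge\frac12$. Otherwise, by subadditivity, \eqref{peyre} and (PI),
$$
W_2^2(\sigma,\mu_Q)\le W_2^2\big(v'\mu_Q,(1-\eta)\mu_Q\big)+2a^2\eta
\le Ca^2\,\mathrm{Var}_{\mu_Q}(v')+2a^2\eta\le Ca^2H^2. \qedhere
$$
\end{proof}

\begin{lemma}[A priori bound]\label{l:apriori}
If $Q\subset E$ is a square of side $a$ and $\mu_Q^N$ is the empirical measure of $N$ independent points
with law $\mu_Q$, then $\E[W_2^4(\mu_Q^N,\mu_Q)]^{1/4}\le CaN^{-1/2}\log(2N)$.
\end{lemma}

\begin{proof}
A binomial variable $Y$ with mean $y$ satisfies
\begin{equation}\label{binom}
\E\big[(\sqrt Y-\sqrt y)^4\big]\le4 .
\end{equation}
To see this, bound the integrand by $(Y-y)^4/y^2$ if $y\ge1$, and by $Y^2+y^2$ if $y\le1$. Let
$\sigma_j=\sum\mu_Q^N(Q')\mu_{Q'}$, the sum being over the $4^j$ dyadic subsquares of $Q$ of generation $j$.
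Lemma~\ref{l:TH}, applied in each of them, gives $W_2(\sigma_{j+1},\sigma_j)\le Ca2^{-j}H(\sigma_{j+1},\mu_Q)$.
By \eqref{binom}, the right-hand side has $L^4$ norm at most $CaN^{-1/2}$. Now $\sigma_0=\mu_Q$ and
$W_2(\mu_Q^N,\sigma_J)\le2a2^{-J}$. Sum over $j<J$, where $J$ is the least integer with $4^J\ge N$.
\end{proof}

\section{Displacement bounds and locality}\label{S3}

In this section and the next, $k\ge2$, $L$ is large, and $\Omega=[0,L]^k$ is regarded either as a cube
or as a torus. Take $N\ge1$ distinct points in the interior of $\Omega$. Extend them to a set
$\X\subset\R^k$, by successive reflections in the faces for the cube and by periodicity for the torus.
Functions are extended in the same way, so everything is $2L$-periodic. The symbol $\sum_x$ denotes a
sum over $\X\cap\Omega$, and $a=L^k/N$.

We call $\X$ \emph{good} if $|N-L^k|\le L^{k/2}\log L$ and if some map $T_0$ pushes Lebesgue measure on
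$\Omega$ to $a\sum_x\delta_x$ and satisfies
$$
|T_0y-y|\le\delta_0:=\log L .
$$
We extend $T_0$ to $\R^k$ by symmetry. The minimax matching theorem (\cite{LS89,SY91}, in the form
given in \cite[Theorem 1.1]{GS15}) says the following. For every $p>0$, outside an event of probability
$O(N^{-p})$, the uniform measure on $[0,1]^k$ can be mapped to the empirical measure of $N$ independent
uniform points with all displacements at most $C_pN^{-1/k}(\log N)^{3/4}$. Call a quantity
\emph{negligible} if it is $O(L^{-p})$ for every $p$. It follows that a Poisson process of unit
intensity in $\Omega$ is good except with negligible probability.

For a function $f$ on the points, define
$$
g(y)=\max_{x\in\X}\Big(f(x)-\frac12|x-y|^2\Big),
$$
and let the Laguerre cell $C_x$ be the convex set of those $y$ for which $x$ attains the maximum. For
the cube, the cells of the points of $\Omega$ tile $\Omega$. Let $T$ be the map equal to $x$ on $C_x$, and
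let $u(y)=Ty-y=\nabla g(y)$; both are defined almost everywhere. The screened cost is
$$
S_m=\sup_f\Big\{\sum_x\big(2af(x)-mf(x)^2\big)-2\int_\Omega g\,dy\Big\},\qquad m\ge0 .
$$
By Kantorovich duality, $S_0=W_2^2(a\sum_x\delta_x,dy)$. For $m>0$ the functional is strictly concave
and has a unique maximizer $f=f_m$. From now on $g,C_x,T,u$ refer to this maximizer. The derivative of
$\int_\Omega g$ with respect to $f(x)$ is the volume $|C_x|$. Hence
\begin{equation}\label{EL}
|C_x|=a-mf(x),\qquad\sum_xf(x)=0,\qquad S_m=\int_\Omega|u|^2dy+m\sum_xf(x)^2,
\end{equation}
where the last two identities follow from the first. Put $\bar m=m/a$. The first identity says that
\begin{equation}\label{push}
\int\varphi(Ty)\,dy=\int\varphi(T_0y)\big(1-\bar mf(T_0y)\big)dy .
\end{equation}
After an integration by parts, this becomes
\begin{equation}\label{lin}
\int g\,(\bar m-\Delta)\varphi\,dy=\int\big(\varphi(T_0y)-\varphi(y)\big)dy-R_1-\bar mR_2,
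\end{equation}
where
$$
R_1=\int\big(\varphi(y+u)-\varphi(y)-u\cdot\nabla\varphi(y)\big)dy,\qquad
R_2=\int\big(\varphi(T_0y)f(T_0y)-\varphi(y)g(y)\big)dy .
$$
These identities hold with integrals over $\R^k$ if $\varphi$ is a Schwartz function. They hold with
integrals over $\Omega$ if $\varphi$ is smooth and has the symmetries of the extension. Set
$m_L=L^{-2}(\log L)^{2k+5}$.

\begin{proposition}[Uniform displacement bound]\label{p:disp}
Let $\X$ be good and $0<m\le m_L$. Then every cell $C_x$ has positive volume and lies in the ball
$B(x,C\log^2L)$. Moreover $\|f\|_\infty+\|g\|_\infty=\tO(L)$ and $\|f\circ T_0-g\|_\infty=\tO(1)$.
\end{proposition}

\begin{proof}
\emph{Step 1: a rough bound.} Let $\delta=\|u\|_\infty$. By periodicity, $\delta\le CL$. We start with a
standard consequence of the monotonicity of $T$, which is the gradient of the convex function
$g+\frac12|y|^2$. Choose $y_0$ with $|u(y_0)|\ge\delta/2$. Then $u(y_0+h)\cdot h\ge u(y_0)\cdot h-|h|^2$.
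So $|u(y_0+h)|\ge\delta/8$ when $|h|\le\delta/8$ and the angle between $h$ and $u(y_0)$ is at most $\pi/3$.
Therefore
\begin{equation}\label{mono}
\delta^{k+2}\le C\int_{B(y_0,\delta)}|u|^2dy .
\end{equation}
Since $\int_\Omega|u|^2\le S_m\le S_0\le L^k\delta_0^2$, we get $\delta=\tO(L^{k/(k+2)})$. In particular,
uniformly in $\X$ and $m$,
\begin{equation}\label{small}
mL\delta\to0\quad\text{and}\quad\sqrt m\,\delta\to0\qquad\text{as }L\to\infty .
\end{equation}
By \eqref{EL}, $f\le0$ at some point. The cell of this point is nonempty, so $\inf g\le0$. Also $f\ge0$
at some point, so $\sup g\ge0$. As $g$ is $\delta$-Lipschitz and periodic, $\|g\|_\infty\le CL\delta$. Since
$f\le g$ on $\X$, all cells have positive volume by \eqref{EL} and \eqref{small}. Thus
$|x-y|\le\delta$ for $y\in C_x$, and $f(x)\le g(x)\le g(y)+\delta^2\le f(x)+\delta^2$. Hence
\begin{equation}\label{fg}
\|f\|_\infty+\|g\|_\infty\le CL\delta,\qquad\|f\circ T_0-g\|_\infty\le\delta^2+\delta\delta_0 .
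\end{equation}
It remains to show that $\delta\le C\log^2L$, and we may assume that $\delta\ge\delta_0$. Let $M\ge1$ be a
constant to be fixed, and set
$$
s=M^{k+1}\delta,\qquad r=Ms,\qquad\cE^2=\sup_z\,r^{-k}\int_{B(z,r)}|u|^2dy .
$$
Until $M$ is fixed, the constants $C$ do not depend on $M$, and $L$ is large depending on $M$. Clearly
$\cE\le C\delta$, and \eqref{mono} gives $\delta\le C_M\cE$.

\emph{Step 2: large scales.} Let $P_t=e^{t\Delta}$ be the heat semigroup on $\R^k$, with kernel $p_t$.
Take $\varphi=\partial_ip_t(\cdot-z)$ in \eqref{lin}, with $t\ge s^2$. Since $\delta\le\sqrt t$,
$$
\sup_{B(y,\delta)}|\nabla^l\varphi|\le Ct^{-(l+1)/2}p_{4t}(y-z),\qquad l=0,1,2 .
$$
The first term on the right of \eqref{lin} is thus bounded by $C\delta_0/t$. The mean of $|u|^2$ on any ball
of radius $\sqrt t\ge r/M$ is at most $CM^k\cE^2$, so $|R_1|\le CM^k\cE^2t^{-3/2}$. By \eqref{fg},
$|R_2|\le C(\delta^2t^{-1/2}+L\delta\delta_0/t)$. With \eqref{small}, we obtain
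$$
\|(\bar m-\Delta)\nabla P_tg\|_\infty
\le C\Big(\frac{\delta_0}t+\frac{M^k\cE^2}{t^{3/2}}+\frac{\bar m\delta^2}{t^{1/2}}\Big).
$$
Integrate the derivative of $e^{-\bar m(t-s^2)}\nabla P_tg$ over $s^2\le t\le L^3$. By periodicity,
$\|\nabla P_{L^3}g\|_\infty\le1$. Hence
$$
\|\nabla P_{s^2}g\|_\infty\le C\Big(\log^2L+\frac{M^k\cE^2}s+\sqrt m\,\delta^2\Big)
\le C\Big(\log^2L+\frac\cE M\Big),
$$
where we used $\cE\le C\delta$, $\delta\le C_M\cE$ and \eqref{small}. By Minkowski's inequality, the norm of
$g-P_{s^2}g$ in $L^2(B(z,4r))$ is at most $Cr^{k/2}s\cE$. With $g_z=P_{s^2}g(z)$, it follows that
\begin{equation}\label{osc}
\Big(r^{-k}\int_{B(z,4r)}|g-g_z|^2dy\Big)^{1/2}\le Cr\Big(\log^2L+\frac\cE M\Big).
\end{equation}

\emph{Step 3: a Caccioppoli inequality.} Let $\chi$ be $\frac1r$-Lipschitz, with
$1_{B(z,2r)}\le\chi\le1_{B(z,3r)}$. Apply \eqref{push} on $\R^k$ to $\varphi=\chi(f-g_z)$, which is a finitely
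supported function on $\X$ bounded by $Cr\delta$. We have $f(Ty)=g(y)+\frac12|u|^2$ and
$f(T_0y)\le g(y)+\frac12\delta_0^2$. Therefore
$$
\frac12\int\chi(Ty)|u|^2dy\le\int\big(\chi(T_0y)-\chi(Ty)\big)(g-g_z)\,dy+Cr^k\big(\delta_0^2+mLr\delta^2\big).
$$
Here $\chi(Ty)=1$ on $B(z,r)$. The difference $\chi(T_0y)-\chi(Ty)$ vanishes outside $B(z,4r)$ and is
bounded by $(\delta_0+|u|)/r$. By \eqref{small}, $mLr\delta^2\le\cE^2/M$. Use the Cauchy--Schwarz inequality
and \eqref{osc}, and take the supremum over $z$:
$$
\cE^2\le C(\delta_0+\cE)\Big(\log^2L+\frac\cE M\Big).
$$
For $M\ge2C$ this gives $\cE\le C'\log^2L$, and we conclude since $\delta\le C_M\cE$.
\end{proof}

The constant $a$ in \eqref{EL} depends on the whole configuration. We remove it by setting
$\hat f=f+(1-a)/m$ and $\hat g=g+(1-a)/m$. The cells are unchanged, and
\begin{equation}\label{hat}
|C_x|=1-m\hat f(x),\qquad
\hat S_m:=\sum_x\big(2\hat f-m\hat f^2\big)-2\int_\Omega\hat g\,dy=S_m+\frac{(N-L^k)^2}{mN}.
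\end{equation}
The first equation is local, and it satisfies a maximum principle.

\begin{proposition}[Exponential locality]\label{p:loc}
Let $0<m\le1\le\delta\le b/4$. For $i=1,2$, let $\X_i\subset\R^k$ be locally finite, and let
$f_i:\X_i\to[-M,M]$ have associated function $g_i$ and cells $C_x^i$. Assume that
$|C_x^i|=1-mf_i(x)>0$ and $C_x^i\subset B(x,\delta)$ for all $x\in\X_i$, and that $\X_1$ and $\X_2$ coincide in
$[-b,b]^k$. Then, in $[-1,1]^k$, both $|f_1-f_2|$ and $|g_1-g_2|$ are at most
$CM\exp(-cb\sqrt{m/\delta^k})$.
\end{proposition}

\begin{proof}
Let $\gamma=c_0\sqrt{m/\delta^k}$ with $c_0\le1$, so that $\gamma\delta\le1$, and let
$V(x)=\sum_{l=1}^k\cosh(\gamma x_l)$. Let $\epsilon$ be the maximum of $(f_1-f_2)/V$ over the points of
$[-b,b]^k$, attained at $x$. Suppose that $\epsilon>0$ and that $B(x,2\delta)\subset[-b,b]^k$.

Only the cells of points within distance $2\delta$ of $x$ can touch $C^1_x$. So $C_x^1$ is the set of those
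$y$ for which
$$
(z-x)\cdot y\le f_1(x)-f_1(z)+\tfrac12\big(|z|^2-|x|^2\big)\qquad\text{for all }z\in\X_1\cap B(x,2\delta).
$$
The points of $C_x^2$ satisfy the same inequalities with $f_2$ in place of $f_1$. For these $z$, the
choice of $x$ and Taylor's formula give
\begin{align*}
f_1(x)-f_1(z)&\ge f_2(x)-f_2(z)-\epsilon\big(V(z)-V(x)\big)\\
&\ge f_2(x)-f_2(z)-\epsilon\nabla V(x)\cdot(z-x)-\eta|z-x|,
\end{align*}
with $\eta=C\epsilon\gamma^2\delta V(x)$. Consequently, if $B(y,\eta)\subset C_x^2$, then
$y-\epsilon\nabla V(x)\in C_x^1$. The convex set $C_x^2$ has surface area at most $C\delta^{k-1}$, so its points
within distance $\eta$ of its boundary occupy a volume at most $C\eta\delta^{k-1}$. Hence
$$
m\epsilon V(x)=|C_x^2|-|C_x^1|\le C\epsilon\gamma^2\delta^kV(x)=Cc_0^2\,m\epsilon V(x).
$$
This is impossible if $c_0$ is small.

Thus either $\epsilon\le0$, or $x$ lies within $2\delta$ of the boundary of $[-b,b]^k$. In both cases
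$\epsilon\le CMe^{-\gamma b}$, so $f_1-f_2\le CMe^{-\gamma b/2}$ in $[-\frac b2,\frac b2]^k$. The same holds for
$f_2-f_1$. Finally, for $y\in[-1,1]^k$, the maxima defining $g_1(y)$ and $g_2(y)$ are attained in
$[-\frac b2,\frac b2]^k$.
\end{proof}

\section{Energy estimates}\label{S4}

Let now the points form a Poisson process of unit intensity in $\Omega$. Set $F(L)=\E[S_0]$, with $S_0=0$
if $N=0$, and set $\hat S_m=0$ if $\X$ is not good. Let $(e_j)$ be the trigonometric orthonormal basis of
$L^2(\Omega,dy)$ made of eigenfunctions of $-\Delta$, with Neumann or periodic conditions. Denote the
eigenvalues by $0=\omega_0<\omega_1\le\cdots$. Put
$$
q=\max\big(\tfrac k2,\,k-2\big).
$$

\begin{lemma}[Energy removed by screening]\label{l:energy}
Uniformly in $L^{-2}\le m\le m_L$,
$$
F(L)=\E[\hat S_m]+\Sigma(L,m)+\tO(L^q),\qquad
\Sigma(L,m):=-\frac1m+\sum_{0<\omega_j\le1}\Big(\frac1{\omega_j}-\frac1{\omega_j+m}\Big).
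$$
\end{lemma}

\begin{proof}
Let $\X$ be good. The function $t\mapsto S_t$ is a supremum of nonincreasing affine functions. It is
therefore convex and continuous at $0$, and $-\sum_xf_t(x)^2$ is a subgradient at $t>0$. By \eqref{hat},
\begin{equation}\label{envelope}
S_0=\hat S_m-\frac{(N-L^k)^2}{mN}+\int_0^m\sum_xf_t(x)^2\,dt .
\end{equation}
Fix $0<t\le m$, and let $f=f_t$ and $\bar t=t/a$. Set $\xi_j=\sum_xe_j(x)$. We claim that, in $L^2(\Omega)$,
\begin{equation}\label{claim}
\|f\circ T_0-\phi\|_2=\tO(L^{k/2}),\qquad\text{where }\phi=a\sum_{0<\omega_j\le1}\frac{\xi_j}{\omega_j+\bar t}\,e_j .
\end{equation}

Let $\Pi$ be the projection on the modes with $0<\omega_j\le1$. By Proposition~\ref{p:disp},
$f\circ T_0-g=\tO(1)$. Since $f\circ T_0$ has mean zero, the mean of $g$ is $\tO(1)$. The part of $g$ carried
by the modes with $\omega_j>1$ has norm at most $\|u\|_2$. Hence $\|f\circ T_0-\Pi g\|_2=\tO(L^{k/2})$.

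Next, let $\varphi=\Pi\varphi$ satisfy $\|(\bar t-\Delta)\varphi\|_2=1$. Since $\omega_1\ge cL^{-2}$, we have
$\|\nabla^l\varphi\|_2\le CL^{(2-l)_+}$ for all $l\ge0$. The Sobolev embedding on unit balls and the
Cauchy--Schwarz inequality give
$$
\int_\Omega\sup_{B(y,C\log^2L)}|\nabla^l\varphi|\,dy=\tO(L^{k/2+2-l}),\qquad l=0,1,2 .
$$
By Proposition~\ref{p:disp}, $R_1=\tO(L^{k/2})$ and $R_2=\tO(L^{k/2+2})$. Thus \eqref{lin} reads
$$
\int_\Omega(\Pi g-\phi)(\bar t-\Delta)\varphi\,dy=-R_1-\bar tR_2=\tO(L^{k/2}),
$$
and \eqref{claim} follows by duality.

We have $a\sum_xf(x)^2=\|f\circ T_0\|_2^2$ and $a=1+\tO(L^{-k/2})$. With
$\Xi=\sum_{0<\omega_j\le1}\xi_j^2/\omega_j^2$, we deduce from \eqref{claim} that
$$
\sum_xf_t(x)^2=\sum_{0<\omega_j\le1}\frac{\xi_j^2}{(\omega_j+t)^2}
+\tO\big(L^k+L^{k/2}\Xi^{1/2}+L^{-k/2}\Xi\big).
$$
Also $(N-L^k)^2/N=(N-L^k)^2/L^k+\tO(L^{-k/2})$. Insert both estimates in \eqref{envelope}, and take
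expectations on the good event. Its complement contributes negligibly to the means of $S_0$,
$\xi_j^2$ and $(N-L^k)^2$, because these are bounded by polynomials in $L$ and $N$. Now
$\E[(N-L^k)^2]=L^k$ and $\E[\xi_j^2]=1$ for $j\ge1$, so that $\E[\Xi]=\tO(L^4+L^k)$. The total error is
$\tO(L^{k-2}+L^{k/2}+L^{2-k/2})=\tO(L^q)$.
\end{proof}

Let $\Theta(t)=\sum_{j\ge0}e^{-tL^2\omega_j}$ be the heat trace of the unit cube or torus. By Poisson
summation, $\Theta(t)$ equals $((4\pi t)^{-1/2}+\frac12)^k$ for the cube and $(4\pi t)^{-k/2}$ for the torus,
up to $O(e^{-c/t})$ for all $t>0$. Write this main term as $\sum_{i=0}^k\theta_it^{-i/2}$. Then
$\theta_2=\frac1{4\pi}$ if $k=2$. If $k=3$, then $\theta_2=\frac3{8\pi}$ for the cube and $\theta_2=0$ for the torus.

\begin{lemma}[Asymptotics for the trace]\label{l:trace}
Let $L^{-2}\log^4L\le m\le m_L$. There is a polynomial $U_m$ of degree at most $k$, whose coefficients
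do not depend on $L$, such that
$$
\Sigma(L,m)=2\theta_2L^2\log L+U_m(L)+\tO(L^q).
$$
For the three-dimensional torus, $U_m(L)=\frac{\sqrt m}{4\pi}L^3+\zeta L^2$. The three-dimensional cube has
the same coefficient of $L^3$.
\end{lemma}

\begin{proof}
If $k\ge4$, both $\Sigma(L,m)$ and $L^2\log L$ are $\tO(L^{k-2})$, and we take $U_m=0$. Let $k\le3$. Adding the
terms with $\omega_j>1$ changes $\Sigma(L,m)$ by $O(mL^k)=\tO(L^{k-2})$. The completed sum is $L^2G(mL^2)$, where
$$
G(z)=-\frac1z+\int_0^\infty(1-e^{-zt})\big(\Theta(t)-1\big)dt .
$$
For $z\ge1$,
$$
G'(z)=\int_0^\infty te^{-zt}\Theta(t)\,dt=\sum_{i=0}^k\theta_i\Gamma(2-\tfrac i2)z^{i/2-2}+O(e^{-c\sqrt z}).
$$
So, for some constant $G_0$,
$$
G(z)=G_0+\theta_2\log z+\sum_{i\ne2}\frac{\theta_i\Gamma(2-i/2)}{i/2-1}\,z^{i/2-1}+O(e^{-c\sqrt z}).
$$
We set $z=mL^2$ and note that $L^2z^{i/2-1}=m^{i/2-1}L^i$ and that the error is negligible. For the
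three-dimensional torus, the identity $\int_0^\infty(1-e^{-zt})(4\pi t)^{-3/2}dt=\frac{\sqrt z}{4\pi}$ and
dominated convergence give $G(z)-\frac{\sqrt z}{4\pi}\to\zeta$. Hence $G_0=\zeta$.
\end{proof}

\section{Localization and regularization estimates}\label{S5}

We return to the setting of Section~\ref{S2}. For finite measures $\nu,\omega$ on $E$ and $\ell>0$, define
$$
\cS_\ell(\nu,\omega)=\inf\big\{W_2^2(\nu,\sigma)+4\ell^2H^2(\sigma,\omega)\ ;\ \sigma(E)=\nu(E)\big\}.
$$
This cost is subadditive and homogeneous of degree one in $(\nu,\omega)$. By the triangle inequality,
\begin{equation}\label{Slip}
\big|\cS_\ell(\nu,\omega)^{1/2}-\cS_\ell(\nu,\omega')^{1/2}\big|\le2\ell H(\omega,\omega').
\end{equation}
If $\nu$ and $\omega$ are carried by a square $Q$, the infimum may be restricted to measures carried by $Q$.
Indeed, leaving in place the mass that would be sent outside $Q$ increases neither term. The next lemma
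is modelled on the IMS localization formula for Schr\"odinger operators.

\begin{lemma}[Localization]\label{l:ims}
Let $U=(u_i)$ be a finite family of nonnegative functions on $E$. Assume that $|U|\le1$ and that $U$ is
$\Lambda$-Lipschitz, for the Euclidean norm. Then
$$
\sum_i\cS_\ell(u_i^2\nu,u_i^2\omega)\le(1+2\ell\Lambda)^2\cS_\ell(\nu,\omega).
$$
\end{lemma}

\begin{proof}
Given $\sigma$, let $W=W_2(\nu,\sigma)$ and $H=H(\sigma,\omega)$, and let $\pi$ be an optimal coupling of $\nu$
and $\sigma$. Let $\sigma_i$ be the second marginal of $u_i^2(x)d\pi(x,y)$. Then
$\sum_iW_2^2(u_i^2\nu,\sigma_i)\le W^2$. Since $u_i^2\sigma$ is the second marginal of $u_i^2(y)d\pi(x,y)$,
$$
\sum_iH^2(\sigma_i,u_i^2\sigma)\le\int|U(x)-U(y)|^2d\pi\le\Lambda^2W^2 .
$$
Moreover $\sum_iH^2(u_i^2\sigma,u_i^2\omega)\le H^2$. The sum in the statement is therefore at most
$W^2+4\ell^2(H+\Lambda W)^2\le(1+2\ell\Lambda)^2(W^2+4\ell^2H^2)$.
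\end{proof}

\begin{lemma}[Change of the reference measure]\label{l:source}
Let $h\in\cV_R$ and $\phi=(-\cL)^{-1}h$. Assume that $\eta=\|h\|_\infty+\|\nabla^2\phi\|_\infty$ is smaller than
a suitable numerical constant. Then, for every probability measure $\nu$ on $E$,
$$
W_2^2\big(\nu,(1+h)\mu\big)=\big(1+O(\eta)\big)\Big(W_2^2(\nu,\mu)+\int|\nabla\phi|^2d\mu\Big)-2\int\phi\,d\nu .
$$
\end{lemma}

\begin{proof}
As in \cite{AST19,AG19}, we use the Dacorogna--Moser interpolation. The vector field $\nabla\phi/(1+sh)$,
$0\le s\le1$, is smooth on $\R^2$ and tangent to the sides of $E$. Its flow preserves $E$ and its interior,
where the density $(1+sh)w$ solves the associated continuity equation. So the time-one map $\Phi$ is a
bijection of $E$ which pushes $\mu$ to $(1+h)\mu$. Along a trajectory,
$|\frac d{ds}\nabla\phi|\le2\eta|\nabla\phi|$. By Gronwall's lemma,
$\Phi(y)=y+\nabla\phi(y)+O(\eta|\nabla\phi(y)|)$. Together with Taylor's formula for $\phi$, this gives
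$$
|x-\Phi(y)|^2=\big(1+O(\eta)\big)\big(|x-y|^2+|\nabla\phi(y)|^2\big)-2\big(\phi(x)-\phi(y)\big),\qquad x,y\in E.
$$
Integrate against a coupling of $\nu$ and $\mu$, recall that $\int\phi\,d\mu=0$, and minimize over couplings.
\end{proof}

\begin{proposition}[Comparison with the screened cost]\label{p:comp}
Let $0<\ell\le1$, $R=\lceil\ell^{-2}\rceil$ and $A=14(D+1)$. For a probability measure $\nu$ on $E$, set
$$
W=W_2(\nu,\mu),\qquad\nu_j=\int J_j\,d\nu,\qquad
\cQ=\sum_{0<\lambda_j\le R^2}\frac{\nu_j^2}{\lambda_j(1+\ell^2\lambda_j)}.
$$
Then $|W^2-\cS_\ell(\nu,\mu)-\cQ|\le C\ell W^2+C\ell^{-A}W^3$.
\end{proposition}

\begin{proof}
Put $P=\ell^{-2D-2}$, so that $\|h\|_{C^2}\le CP\|h\|_2$ on $\cV_R$ by (BI). For $h\in\cV_R$ and
$\phi=(-\cL)^{-1}h$, let
$$
I(h)=W^2-2\int\phi\,d\nu+\int|\nabla\phi|^2d\mu+\ell^2\|h\|_2^2 .
$$
The minimum of $I$ on $\cV_R$ is $W^2-\cQ$. It is attained at the function $h^*$ with coefficients
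$\nu_j/(1+\ell^2\lambda_j)$. We have
$$
\max\big(\|h^*\|_2^2,\lambda_1\cQ\big)\le\int h^*d(\nu-\mu)\le CP\|h^*\|_2W,
$$
so $\|h^*\|_2\le CPW$ and $\cQ\le CP^2W^2$. Also $0\le\cS_\ell(\nu,\mu)\le W^2$. This proves the claim if $P^5W>1$,
since $P^7=\ell^{-A}$, and also if $\ell$ is bounded from below.

Assume then that $P^5W\le1$ and that $\ell$ is small. If $h\in\cV_R$ and $\|h\|_2\le CPW$, then
Lemma~\ref{l:source} applies with $\eta\le CP^2W\le C\ell$. Its error is at most $CP^4W^3$, so
\begin{equation}\label{FI}
W_2^2\big(\nu,(1+h)\mu\big)+\ell^2\|h\|_2^2=I(h)+O(\ell W^2).
\end{equation}
For $\sigma=(1+h^*)\mu$ we have $4H^2(\sigma,\mu)\le(1+C\ell)\|h^*\|_2^2$. Thus \eqref{FI} gives
$\cS_\ell(\nu,\mu)\le W^2-\cQ+C\ell W^2$.

For the lower bound, it suffices to consider $\sigma$ with $W_2^2(\nu,\sigma)+4\ell^2H^2\le W^2$, where
$H=H(\sigma,\mu)$. We regularize $\sigma$ in two steps. First let $(1+v)\mu=\sum_{Q\in\cG_R}\sigma(Q)\mu_Q$.
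By Lemma~\ref{l:TH},
$$
W_2\big(\sigma,(1+v)\mu\big)\le CH/R\le C\ell W .
$$
We have $\int(\sqrt{1+v}-1)^2d\mu\le H^2$. Hence $|\sqrt{1+v}-1|\le CR^{D/2}H\le C\ell$ by (VG), and
$\|v\|_2\le(2+C\ell)H\le CW/\ell$. Next let $h$ be the projection of $v$ on $\cV_R$. Then
$\|h\|_2\le\|v\|_2\le CPW$, so \eqref{FI} applies and $1+h\ge\frac12$. By \eqref{peyre} and \eqref{bessel},
$$
W_2\big((1+h)\mu,(1+v)\mu\big)\le C\|v\|_2/R\le C\ell W .
$$
Consequently
$$
W_2^2(\nu,\sigma)+4\ell^2H^2\ge W_2^2\big(\nu,(1+h)\mu\big)+\ell^2\|h\|_2^2-C\ell W^2\ge W^2-\cQ-C\ell W^2 .\qedhere
$$
\end{proof}

For $\nu=\mu^n$ we have $n\E[\nu_j^2]=1$ when $j\ge1$. Lemma~\ref{l:apriori} and \eqref{trace} therefore yield,
for $n\ge2$ and $0<\ell\le1$,
\begin{equation}\label{meancomp}
n\E\left[W_2^2(\mu^n,\mu)\right]=n\E\left[\cS_\ell(\mu^n,\mu)\right]+\frac\pi4\log\frac1{\ell^2}+Z(\mu)
+O\Big(\big(\ell+\ell^{-A}n^{-1/2}\big)\log^3n\Big).
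\end{equation}

\section{Proofs of Theorems~\ref{t2}, \ref{t3} and \ref{t4}}\label{S6}

We use the notation of Sections~\ref{S3} and \ref{S4}, and first treat the Poisson process.

\begin{proposition}\label{p:poisson}
For the cube and for the torus, there are constants $A_i$ such that
$$
F(L)=2\theta_2L^2\log L+\sum_{q<i\le k}A_iL^i+\tO(L^q).
$$
If $k=3$, then $A_3$ is the same in both cases, and $A_2=\zeta$ for the torus.
\end{proposition}

\begin{proof}
Fix a large $L_0$. Let $m=L_0^{-2}(\log L_0)^{2k+4}$, $b=L_0/4$ and $L\in[L_0,4L_0]$. For $y\in\Omega$, put
$I_y=y+[-\frac12,\frac12]^k$ and
$$
s_L(y)=\sum_{x\in\X\cap I_y}\big(2\hat f(x)-m\hat f(x)^2\big)-2\int_{I_y}\hat g
$$
if $\X$ is good, and $s_L(y)=0$ otherwise. By the symmetries of the extension, $\int_\Omega s_L\,dy=\hat S_m$.
By Proposition~\ref{p:disp}, $\hat f$, $\hat g$ and $s_L$ are bounded by $L^C$.

Define $\tau:[0,L]^k\to[0,L_0]^k$ coordinate by coordinate. For the torus, $\tau(t)=L_0/2$. For the cube,
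$$
\tau(t)=\begin{cases}t,&t\le b,\\ L_0/2,&b<t<L-b,\\ t-L+L_0,&t\ge L-b.\end{cases}
$$
Consider the extended process of size $L$ seen from $y$, and that of size $L_0$ seen from $\tau(y)$. In the
window $[-b,b]^k$ the reflecting faces, if any, are at the same places. So the two processes have the same
law in this window, and we couple them to coincide there. When both are good, \eqref{hat} and
Proposition~\ref{p:disp} allow us to apply Proposition~\ref{p:loc} with $\delta=C\log^2L_0$. Since
$b\sqrt{m/\delta^k}\ge c\log^2L_0$, the difference $\E[s_L(y)]-\E[s_{L_0}(\tau(y))]$ is negligible, uniformly in
$y$ and $L$. Up to a negligible error, therefore,
$$
\E[\hat S_m]=\int_{[0,L]^k}\E\big[s_{L_0}(\tau(y))\big]dy .
$$
In each coordinate, the image of Lebesgue measure under $\tau$ is an affine function of $L$, with slope
$\delta_{L_0/2}$. So the right-hand side is a polynomial in $L$ of degree at most $k$, and a multiple of $L^k$
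for the torus. The coefficient of $L^k$ is the mean of $s_{L_0}$ at the centre. By the same coupling, it
agrees for the cube and the torus up to a negligible error.

Now take $L_0=2^j$ and apply Lemmas~\ref{l:energy} and \ref{l:trace}. For large $j$ we obtain numbers
$A_{i,j}$ such that
$$
\Big|F(L)-2\theta_2L^2\log L-\sum_{i=0}^kA_{i,j}L^i\Big|\le Cj^C2^{jq},\qquad2^j\le L\le2^{j+2}.
$$
Compare two consecutive polynomials on $[2^{j+1},2^{j+2}]$. All norms on polynomials of degree at most $k$
are equivalent, so rescaling gives $|A_{i,j+1}-A_{i,j}|\le Cj^C2^{j(q-i)}$. If $i>q$, then $A_{i,j}$ converges to
some $A_i$, and $|A_{i,j}-A_i|\le Cj^C2^{j(q-i)}$. If $i\le q$, then $|A_{i,j}|\le Cj^{C+1}2^{j(q-i)}$. This proves the
expansion. For $k=3$, Lemma~\ref{l:trace} and the preceding paragraph show that the two sequences
$A_{3,j}$ have the same limit, and that $A_{2,j}=\zeta$ for the torus.
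\end{proof}

Let $\mathsf w(n)$ be the value of $\E[W_2^2(\mu^n,\mu)]$ for the uniform measure on the unit cube or torus, and
let $\mathsf w(0)=0$. By scaling, $F(L)=L^{k+2}\E[\mathsf w(N)]$. The empirical measure of $n+1$ points is the
average of those of its subsets of size $n$. By convexity of $W_2^2$, $\mathsf w$ is therefore nonincreasing for
$n\ge1$. Define $L_\pm$ by $L_\pm^k=n\pm\sqrt n\log n$. Poisson tail bounds give, up to negligible errors,
$$
L_+^{-k-2}F(L_+)\le\mathsf w(n)\le L_-^{-k-2}F(L_-).
$$
With $L=n^{1/k}$ we have $L_\pm=L(1+\tO(L^{-k/2}))$. Since $q\ge k/2$, Proposition~\ref{p:poisson} yields
$$
\mathsf w(n)=\frac{2\theta_2}k\,\frac{\log n}n+\sum_{q<i\le k}A_i\,n^{(i-k-2)/k}+\tO\big(n^{(q-k-2)/k}\big).
$$
The index $i$ takes the value $2$ if $k=2$, and the values $k-1,k$ if $k\ge3$. The factor $2\theta_2/k$ equals
$\frac1{4\pi}$ for $k=2$ and for the three-dimensional cube. It vanishes for the three-dimensional torus, and for
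$k\ge4$ the logarithmic term is absorbed in the error. For $k\ge3$ we have $A_k>0$, because any measure with $n$
atoms is at distance at least $cn^{-1/k}$ from the uniform measure.

Passing to $[0,\pi]^k$ multiplies the cost by $\pi^2$. Theorems~\ref{t2}, \ref{t3} and \ref{t4} follow, with
$\kappa$ defined by the case of the square. \qed

\section{Proof of Theorem~\ref{t1}}\label{S7}

We cut $E$ into small squares and apply Theorem~\ref{t2} in each of them. For large $n$, set
$$
K=\lfloor n^{1/(6A+2)}\rfloor,\qquad\ell=K^{-3},\qquad\epsilon_n=K^{-1}\log^3n .
$$
The error in \eqref{meancomp} is then $O(\epsilon_n)$. For a square $Q$ of side $a\ge\ell$, let $N_Q=n\mu^n(Q)$ and
$$
Y_Q=n\,\cS_\ell\big(1_Q\mu^n,\mu^n(Q)\mu_Q\big),\qquad Y'_Q=n\,\cS_\ell(1_Q\mu^n,1_Q\mu).
$$
Given $N_Q$, the points in $Q$ are independent with law $\mu_Q$. So $\E[Y_Q\,|\,N_Q]\le Ca^2\log^2n$ by
Lemma~\ref{l:apriori}. By \eqref{Slip} and \eqref{binom}, $\sqrt{Y_Q}-\sqrt{Y'_Q}$ has $L^2$ norm at most $C\ell$.
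Hence
\begin{equation}\label{YY}
\E[Y'_Q]\le Ca^2\log^2n,\qquad\E|Y_Q-Y'_Q|\le C\ell a\log n .
\end{equation}

\emph{Step 1: additivity.} Let $\Gamma$ be the union of the boundaries of the squares of $\cG_K$, and let
$\vartheta=\frac12\min(\pi,K^2\mathrm{dist}(\cdot,\Gamma))$. The family $(1_Q\sin\vartheta)_{Q\in\cG_K}$ is
$\frac12K^2$-Lipschitz, because a segment joining two different squares meets $\Gamma$. The function
$\cos\vartheta$ is also $\frac12K^2$-Lipschitz. It vanishes outside the squares of $\cG_{K^2}$ which touch $\Gamma$, and
these form a family $\mathcal B$ with at most $4K^3$ elements. Write
$$
1_Q=1_Q\sin^2\vartheta+\sum_{Q'\in\mathcal B,\,Q'\subset Q}1_{Q'}\cos^2\vartheta .
$$
Subadditivity and Lemma~\ref{l:ims}, applied once to the family and once in each $Q'\in\mathcal B$, give
$$
n\,\cS_\ell(\mu^n,\mu)\le\sum_{Q\in\cG_K}Y'_Q
\le\Big(1+\frac1K\Big)^2\Big(n\,\cS_\ell(\mu^n,\mu)+\sum_{Q'\in\mathcal B}Y'_{Q'}\Big).
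$$
Using \eqref{YY} for $E$ and for the squares of $\cG_K$ and $\mathcal B$, we obtain
\begin{equation}\label{add}
n\E\left[\cS_\ell(\mu^n,\mu)\right]=\sum_{Q\in\cG_K}\E[Y_Q]+O(\epsilon_n).
\end{equation}

\emph{Step 2: comparison with the uniform measure.} Let $\mu_0$ be the uniform probability measure on $E$. Set
$s(N)=N\E[\cS_{K\ell}(\mu_0^N,\mu_0)]$ and $s(0)=0$, so that $s(N)\le C\log^2n$ for $N\le n$. Suppose that
$Q\in\cG_K$ is at distance $j\pi/K$ from $\partial E$, with $j\ge1$. Then $\log w_1$ and $\log w_2$ oscillate by at
most $C/j$ on $Q$. Let $F_1,F_2$ be the distribution functions of the marginals of $\mu_Q$. The map
$x\mapsto(\pi F_1(x_1),\pi F_2(x_2))$ is a bijection from $Q$ to $E$ which pushes $\mu_Q$ to $\mu_0$. It multiplies
distances by $Ke^{O(1/j)}$ and preserves $H$. Hence $\E[Y_Q\,|\,N_Q]=e^{O(1/j)}K^{-2}s(N_Q)$, and
$$
\big|\E[Y_Q]-K^{-2}\E[s(N_Q)]\big|\le\frac{C\log^2n}{(j+1)K^2}.
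$$
This bound also holds for $j=0$, since each term then satisfies it. There are at most $4K$ squares for each
$j$, so these errors add up to $O(\epsilon_n)$.

Apply \eqref{meancomp} to $\mu_0$, which satisfies (VG) with the same $D$, and use Theorem~\ref{t2}. For
$cnK^{-D}\le N\le n$, we have $(K\ell)^{-A}N^{-1/2}\le C/K$, and so
$$
s(N)=\frac\pi4\log(NK^2\ell^2)+\kappa+O(\epsilon_n).
$$
By (VG) and Chebyshev's inequality, $|N_Q-n\mu(Q)|\le n\mu(Q)/K$ outside an event of probability at most
$CK^{D+2}/n\le C/K$. Thus $\E[s(N_Q)]=\frac\pi4\log(n\mu(Q)K^2\ell^2)+\kappa+O(\epsilon_n)$. Together with
\eqref{meancomp} and \eqref{add}, this gives
$$
n\E\left[W_2^2(\mu^n,\mu)\right]=\frac\pi4\log n+\kappa+Z(\mu)
+\frac\pi{4K^2}\sum_{Q\in\cG_K}\log\big(K^2\mu(Q)\big)+O(\epsilon_n).
$$

\emph{Step 3: the density term.} The number $\log(K^2\mu(Q))$ differs from the Lebesgue average of
$\log(\pi^2w)$ over $Q$ by $O(1/j)$ if $j\ge1$, and by $O(\log K)$ if $j=0$. The functions $\log\sin(\theta/2)$ and
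$\log\cos(\theta/2)$ both have mean $-\log2$ on $[0,\pi]$. Therefore, up to $O(K^{-1}\log K)$,
$$
\frac1{K^2}\sum_{Q\in\cG_K}\log\big(K^2\mu(Q)\big)=\sum_{i=1}^2\frac1\pi\int_0^\pi\log(\pi w_i)\,d\theta
=\sum_{i=1}^2\log\frac\pi{4^{d_i-1}\mathrm B(\alpha_i,\beta_i)} .
$$
Theorem~\ref{t1} follows, with any $\varepsilon<1/(6A+2)$. \qed

\begin{remark}
The proofs of Lemma~\ref{l:apriori}, Proposition~\ref{p:comp} and \eqref{YY} apply to a single Jacobi measure,
with intervals in place of squares. The sum in \eqref{trace} is then $\sum_{j\ge1}\lambda_j^{-1}+O(\ell)$, and
subadditivity over $K$ intervals gives $n\E[\cS_\ell(\mu^n,\mu)]\le CK^{-1}\log^2n$. Hence the one-dimensional
limit of \cite{Z19} holds for all $\alpha,\beta>0$, with a rate:
$$
n\E\left[W_2^2(\mu^n,\mu)\right]=\sum_{l=1}^\infty\frac1{l(l+d-1)}+O(n^{-\varepsilon}).
$$
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{AKT84} M. Ajtai, J. Koml\'os, G. Tusn\'ady. On optimal matchings.
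\emph{Combinatorica} 4 (1984), 259--264.

\bibitem{AG19} L. Ambrosio, F. Glaudo. Finer estimates on the 2-dimensional matching problem.
\emph{J. \'Ec. polytech. Math.} 6 (2019), 737--765.

\bibitem{AGT22} L. Ambrosio, M. Goldman, D. Trevisan. On the quadratic random matching problem in
two-dimensional domains. \emph{Electron. J. Probab.} 27 (2022), no. 54.

\bibitem{AST19} L. Ambrosio, F. Stra, D. Trevisan. A PDE approach to a 2-dimensional matching problem.
\emph{Probab. Theory Related Fields} 173 (2019), 433--477.

\bibitem{B20} D. Benedetto, E. Caglioti, S. Caracciolo, M. D'Achille, G. Sicuro, A. Sportiello.
Random assignment problems on $2d$ manifolds. arXiv:2008.01462 (2020).

\bibitem{CLPS14} S. Caracciolo, C. Lucibello, G. Parisi, G. Sicuro. Scaling hypothesis for the Euclidean
bipartite matching problem. \emph{Phys. Rev. E} 90 (2014), 012118.

\bibitem{GS15} N. Garc\'ia Trillos, D. Slep\v cev. On the rate of convergence of empirical measures in
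$\infty$-transportation distance. \emph{Canad. J. Math.} 67 (2015), 1358--1383.

\bibitem{GO11} A. Gloria, F. Otto. An optimal variance estimate in stochastic homogenization of discrete
elliptic equations. \emph{Ann. Probab.} 39 (2011), 779--856.

\bibitem{GHO21} M. Goldman, M. Huesmann, F. Otto. Quantitative linearization results for the
Monge--Amp\`ere equation. \emph{Comm. Pure Appl. Math.} 74 (2021).

\bibitem{GHO23} M. Goldman, M. Huesmann, F. Otto. Almost sharp rates of convergence for the average cost
and displacement in the optimal matching problem. arXiv:2312.07995 (2023).

\bibitem{GT21} M. Goldman, D. Trevisan. Convergence of asymptotic costs for random Euclidean matching
problems. \emph{Probab. Math. Phys.} 2 (2021), 341--362.

\bibitem{LS89} T. Leighton, P. Shor. Tight bounds for minimax grid matching with applications to the
average case analysis of algorithms. \emph{Combinatorica} 9 (1989), 161--187.

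\bibitem{LMS18} M. Liero, A. Mielke, G. Savar\'e. Optimal entropy-transport problems and a new
Hellinger--Kantorovich distance between positive measures. \emph{Invent. Math.} 211 (2018), 969--1117.

\bibitem{L20} Y. Liu. The Poincar\'e inequality and quadratic transportation-variance inequalities.
\emph{Electron. J. Probab.} 25 (2020).

\bibitem{P18} R. Peyre. Comparison between $W_2$ distance and $\dot H^{-1}$ norm, and localization of
Wasserstein distance. \emph{ESAIM Control Optim. Calc. Var.} 24 (2018), 1489--1501.

\bibitem{SY91} P. Shor, J. Yukich. Minimax grid matching and empirical measures.
\emph{Ann. Probab.} 19 (1991), 1338--1348.

\bibitem{X26} Y. Xu. Random matching between distinct distributions in two dimensions.
arXiv:2610.40509 (2026).

\bibitem{Z19} J.-X. Zhu. Some results on the optimal matching problem for the Jacobi model.
arXiv:1903.11739 (2019).

\end{thebibliography}
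\end{document}
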